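\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\title{A short construction of shock profiles for the information geometric
regularization of compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information geometric regularization (IGR) adds a nonlocal pressure to the
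compressible Euler equations, replacing shocks by continuous layers without the
use of viscosity. Barham, Tran, Southworth, and Sch\"afer showed that, for a
convex reduced pressure, a compressive shock has exactly one monotone IGR profile
up to translation. They integrate the profile equation and carry the solution
through the sonic point by finding the rate at which its slope blows up.

We give a shorter proof that needs neither a solution formula nor a blow-up rate.
The logarithmic distance from the density to its sonic value is concave on each
side of the crossing. This fact and one integration of the equation show that
every orbit heading for the sonic line reaches it in finite time, with
square-integrable slope and zero flux. The two halves of the profile therefore
match automatically. The argument requires only a $C^2$ pressure. Under the
original $C^{2,1}$ hypothesis we also recover all of the H\"older, Sobolev, and
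decay estimates for the profile.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}

\subsection{Shock layers in gas dynamics}

A shock of the Euler equations is a jump between two states that obey the
Rankine--Hugoniot relations and an entropy condition \cite{Lax}. A basic test of
a regularized model is whether it resolves such a jump into a traveling wave. For
viscous, heat-conducting gases, this was shown by following a separatrix of a
saddle point in a phase plane \cite{Gilbarg}. For several inviscid, nondispersive
models, the profile equation is singular at an intermediate state. The wave is
then assembled from two pieces that meet with infinite slope \cite{PPDC,AM}.

\subsection{The information geometric regularization}

IGR was introduced by Cao and Sch\"afer \cite{CS1}. It supplements the physical
pressure with an entropic pressure, which solves an elliptic equation driven by
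the velocity gradient. The model has global strong solutions in the
one-dimensional pressureless case \cite{CS2} and has been used in place of shock
capturing in finite volume methods \cite{RWBS}.

Its traveling waves were constructed by Barham, Tran, Southworth, and Sch\"afer
\cite[Theorem~2.3]{BTSS}, whose proof is the only earlier one known to us. They
first show that a monotone weak profile is strictly monotone and, by a Riccati
argument, that its slope vanishes at infinity. They then solve a linear equation
for the squared slope as a function of density, expand the solution at the end
states, and invert a quadrature. Finally, they determine the singularity at the
sonic density, in separate power-law and logarithmic cases. From these
asymptotics they read off the three facts needed for gluing: each piece reaches
the sonic density in finite time, its slope is square integrable, and its flux
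tends to zero.

\subsection{Concavity and the sonic crossing}

We obtain the same three facts from signs alone. Let $R$ be the density profile,
$R_s$ the sonic density, and $W$ the flux in the elliptic equation. The function
$y=|\log(R/R_s)|$ is concave wherever it is positive, so once it decreases it
reaches zero in finite time. The equation says that $\dot W$ plus a positive
multiple of $\dot R^2$ is bounded. Since $W>0$ on the approach, $\dot R^2$ is
integrable and $W$ has a limit. That limit is zero, since otherwise the integral
of $\dot R^2$ would diverge logarithmically.

Concavity also gives uniqueness. A bounded concave function on a half-line has
slope tending to zero, so each half of an admissible profile is a separatrix of a
saddle. Strict monotonicity comes out of the construction and needs no separate
proof. Beyond elementary ODE theory, we quote only the stable manifold theorem in
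the plane. It is applied at the end states, where the equation is regular, and
Appendix~\ref{app:direct} shows how to avoid it in a few lines.

The scalar reduction, the weak formulation, the planar system for $(R,W)$, and
the observation that the end states are saddles are taken from \cite{BTSS}.
Gluing at a critical state appears earlier in the work of Pu, Pego, Dutykh, and
Clamond \cite{PPDC} on a shallow-water model. For a related model, Angana and
Mitsotakis \cite{AM} follow separatrices to the singular line and note that the
slope is monotone along them. Both \cite{PPDC} and \cite{AM} justify the gluing
through an explicit first integral and its asymptotics. Our contribution is the
use of the concavity of $y$, together with a crossing argument that requires no
asymptotics.

\subsection{Paper overview}

Section~\ref{sec:tw} derives the profile equation and states the main theorem.
Section~\ref{sec:structure} studies the flow away from the sonic density.
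Section~\ref{sec:global} proves the theorem and then establishes the quantitative
estimates, which play no role in existence or uniqueness.
Section~\ref{sec:alpha} records the limit of vanishing regularization. No result
of \cite{BTSS} is assumed.

%=====================================================================
\section{The traveling-wave problem}\label{sec:tw}

For a parameter $\alpha>0$, the one-dimensional IGR system is
\begin{align*}
\rho_t+(\rho u)_x&=0, &
E_t+\big((E+\tilde p+\Sigma)u\big)_x&=0,\\
(\rho u)_t+(\rho u^2+\tilde p+\Sigma)_x&=0, &
\rho^{-1}\Sigma-\alpha(\rho^{-1}\Sigma_x)_x&=2\alpha u_x^2.
\end{align*}
Here $E=\rho e+\frac12\rho u^2$, the physical pressure is
$\tilde p=\tilde p(\rho,e)$, and $\Sigma$ is the entropic pressure. A traveling
wave has $(\rho,u,E,\Sigma)=(R,U,\cE,S)(\xi)$ with $\xi=x-ct$, and tends to
$(R_\pm,U_\pm,\cE_\pm,0)$ as $\xi\to\pm\infty$. Dots denote derivatives in $\xi$,
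which we call time when discussing orbits, and primes denote derivatives in $R$.
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{Reduction to the IGR shock equation}

A traveling wave satisfies the three conservation laws weakly exactly when their
fluxes in the moving frame are constant. The traveling-wave system is therefore
\begin{subequations}\label{eq:TW}
\begin{gather}
R(U-c)=m,\qquad mU+\tilde p+S=q,\qquad (\cE+\tilde p+S)U-c\,\cE=k,
\label{eq:fluxes}\\
\frac SR-\alpha\frac{d}{d\xi}\Big(\frac{\dot S}{R}\Big)=2\alpha\dot U^2,
\label{eq:closure}
\end{gather}
\end{subequations}
where $m,q,k$ are fixed by the end states. Given the first two relations in
\eqref{eq:fluxes}, the third reads $me+qU-\frac12mU^2=k$. Hence, for $m\ne0$,
\eqref{eq:fluxes} is equivalent to
\begin{equation}\label{eq:fields}
U=c+\frac mR,\qquad
e=\frac{k-qU}{m}+\frac{U^2}{2}=:e(R),\qquad
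\cE=Re+\tfrac12RU^2,\qquad
S=\cS(R),
\end{equation}
where
\[
\cS(R):=q-mc-\frac{m^2}{R}-p(R),\qquad p(R):=\tilde p\big(R,e(R)\big).
\]
The function $p$ is the \emph{reduced pressure}. For
$R\in W^{1,2}_{\mathrm{loc}}$, the chain rule turns \eqref{eq:closure} into the
\emph{IGR shock equation}
\begin{equation}\label{eq:shock}
\dot W+\frac{2m^2}{R^4}\,\dot R^2=\frac{\cS(R)}{\alpha R},
\qquad
W:=\frac{\cS'(R)}{R}\,\dot R .
\end{equation}
We call $W$ the \emph{flux}. The following class is the one defined in
\cite[Definitions~3.3 and~3.4]{BTSS}.

\begin{definition}[Admissible profile]\label{def:admissible}
An admissible profile is a nondecreasing function
$R\in W^{1,2}_{\mathrm{loc}}(\RR)$ that tends to $R_\pm$ as $\xi\to\pm\infty$ and
satisfies \eqref{eq:shock} in the sense of distributions on $\RR$. We always take
its continuous representative.
\end{definition}

\subsection{Standing assumptions and main theorem}

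\begin{assumption}\label{ass:main}
The data satisfy the following conditions.
\begin{itemize}
\item $0<R_-<R_+$ and $m\neq0$.
\item The end states obey the Rankine--Hugoniot relations, that is,
\eqref{eq:fluxes} with $S=0$. In particular, $\cS(R_\pm)=0$.
\item The reduced pressure is $C^2$ near $[R_-,R_+]$, and $p''\ge0$ on
$[R_-,R_+]$.
\end{itemize}
\end{assumption}

These conditions follow from \cite[Assumption~2.2]{BTSS}, where the Lax
inequalities give $m>0$. That assumption also requires $p''$ to be Lipschitz near
the sonic density, which we need only in Section~\ref{sec:regularity}.

Fix an open interval $J\subset(0,\infty)$ containing $[R_-,R_+]$ on which $p$ is
$C^2$ and
\begin{equation}\label{eq:Spp}
\cS''(R)=-\frac{2m^2}{R^3}-p''(R)<0 .
\end{equation}
By Rolle's theorem, $\cS'$ has exactly one zero $R_s$ in $J$, the \emph{sonic
density}, and $R_-<R_s<R_+$. Strict concavity and the mean value theorem give
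\begin{equation}\label{eq:signs}
\cS>0\ \text{ on }(R_-,R_+),
\qquad
\cS'(R)\asymp R_s-R\ \text{ on }[R_-,R_+]\setminus\{R_s\}.
\end{equation}
Since $\cS'=(U-c)^2-p'$, densities below $R_s$ are supersonic and those above it
are subsonic. Thus every admissible profile is transonic.

\begin{theorem}[Existence, uniqueness, and regularity of the profile]
\label{thm:main}
Under Assumption~\ref{ass:main}, there is exactly one admissible profile $R$ up
to translation. It is continuous and strictly increasing, and it equals $R_s$ at
a single point $\xi_s$. On $\RR\setminus\{\xi_s\}$ it is $C^2$ with $\dot R>0$.
The formulas \eqref{eq:fields} give the only fields $U,e,\cE,S$ that complete $R$
to a weak solution of the traveling-wave system \eqref{eq:TW} on $\RR$.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. The accompanying H\"older,
Sobolev, and decay estimates are Theorem~\ref{thm:regularity} and
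Corollary~\ref{cor:fields}.

%=====================================================================
\section{Structure of the nonsonic flow}\label{sec:structure}

We write the shock equation as a planar system and derive the concavity property.
We then use that property twice, at the end states and at the sonic line.

\subsection{Planar form and concavity}

Away from $R_s$, equation \eqref{eq:shock} is the system
\begin{equation}\label{eq:planar}
\dot R=\frac{RW}{\cS'(R)},
\qquad
\dot W=\frac{\cS(R)}{\alpha R}-\frac{2m^2W^2}{R^2\,\cS'(R)^2},
\qquad
(R,W)\in\big(J\setminus\{R_s\}\big)\times\RR .
\end{equation}
The vector field is $C^1$, so solutions are $C^2$ and are determined by their
initial data. The \emph{reflection}
$\big(R(\xi),W(\xi)\big)\mapsto\big(R(-\xi),-W(-\xi)\big)$ takes solutions to
solutions.

\begin{lemma}[Concavity]\label{lem:concave}
Along a solution of \eqref{eq:planar}, the positive function $y:=|\log(R/R_s)|$
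satisfies $W=-|\cS'(R)|\,\dot y$ and
\begin{equation}\label{eq:concave}
-\ddot y=A+B\dot y^2,
\qquad
A:=\frac{\cS(R)}{\alpha R\,|\cS'(R)|},
\qquad
B:=\frac{R\,p''(R)}{|\cS'(R)|}.
\end{equation}
In particular, $y$ is concave on any interval on which $R\in[R_-,R_+]$.
\end{lemma}

\begin{proof}
Put $h=\dot R/R$, so that $W=\cS'(R)h$. Then \eqref{eq:shock} and \eqref{eq:Spp}
give
\[
\frac{\cS}{\alpha R}
=\cS'\dot h+\Big(R\,\cS''+\frac{2m^2}{R^2}\Big)h^2
=\cS'\dot h-R\,p''h^2 .
\]
Since $\cS'(R)$ and $\log(R/R_s)$ have opposite signs, we have
$\cS'h=-|\cS'|\,\dot y$ and $\cS'\dot h=-|\cS'|\,\ddot y$. This proves both
identities. On $[R_-,R_+]$ we have $\cS\ge0$ and $p''\ge0$, so $A,B\ge0$.
\end{proof}

\subsection{Departure from the end states}

We use the stable manifold theorem in the following form
\cite[Sections~2.7 and~2.10]{Perko}. Let $X_*$ be an equilibrium of a $C^1$ planar
vector field whose Jacobian at $X_*$ has one negative and one positive
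eigenvalue, and let $v$ be an eigenvector for the positive one. Then, up to
translation, exactly two nonconstant maximal solutions $X$ tend to $X_*$ as
$\xi\to-\infty$. The direction of $X-X_*$ tends to that of $v$ along one of them
and to that of $-v$ along the other.

\begin{lemma}[The branch from an end state]\label{lem:branch}
Let $R_*\in\{R_-,R_+\}$. Up to translation, \eqref{eq:planar} has exactly one
nonconstant maximal solution whose density tends to $R_*$ from within $[R_-,R_+]$
as $\xi\to-\infty$. For all sufficiently negative $\xi$ it has $R\in(R_-,R_+)$
and $W>0$, and
\begin{equation}\label{eq:rate}
\lim_{\xi\to-\infty}\frac{\dot R}{R-R_*}=\frac1{\sqrt\alpha}.
\end{equation}
We call this solution the \emph{branch from} $R_*$.
\end{lemma}

\begin{proof}
Along any such solution, $y$ is bounded and concave near $-\infty$. Hence
$\dot y\to0$, and $(R,W)$ tends to the equilibrium $(R_*,0)$. With
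$\kappa:=\cS'(R_*)/R_*\neq0$, the Jacobian there is
\[
\begin{pmatrix}0&1/\kappa\\ \kappa/\alpha&0\end{pmatrix}.
\]
Its eigenvalues are $\pm1/\sqrt\alpha$, and $v=(1,\kappa/\sqrt\alpha)$. Of the
two solutions given by the stable manifold theorem, one has $R>R_*$ near
$-\infty$ and the other has $R<R_*$. So exactly one approaches from within
$[R_-,R_+]$. Along it, $W/(R-R_*)\to\kappa/\sqrt\alpha$, which is \eqref{eq:rate}.
Finally, $R-R_*$ has the sign of $\kappa$ by \eqref{eq:signs}, so $W>0$ near
$-\infty$.
\end{proof}

\subsection{Arrival at the sonic line}

The next result deals with the degeneracy. It says that all orbits heading for
the sonic line, from either side, end at the same point.

\begin{proposition}[Sonic arrival with zero flux]\label{prop:arrival}
Let $(R,W)$ be a maximal solution of \eqref{eq:planar} with
$R(\xi_0)\in(R_-,R_+)$ and $W(\xi_0)>0$. Let $T$ be the right endpoint of its
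interval of existence. Then $T<\infty$, $W>0$ on $[\xi_0,T)$,
$\dot R\in L^2(\xi_0,T)$, and
\[
(R,W)\to(R_s,0)\qquad\text{as }\xi\uparrow T.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: finite time.}
For as long as $R$ stays in $[R_-,R_+]$ after $\xi_0$, Lemma~\ref{lem:concave}
gives $\dot y\le\dot y(\xi_0)<0$. Thus $R$ moves monotonically toward $R_s$, a
value that no solution of \eqref{eq:planar} takes. It therefore remains between
$R(\xi_0)$ and $R_s$, and the bound on $\dot y$ holds on all of $[\xi_0,T)$.
Hence $W>0$ there, and $T<\infty$ because $y>0$.

\emph{Step 2: square integrability.}
Integrating \eqref{eq:shock} gives
\[
W(\xi)+\int_{\xi_0}^{\xi}\frac{2m^2}{R^4}\,\dot R^2\,d\eta
=W(\xi_0)+\int_{\xi_0}^{\xi}\frac{\cS(R)}{\alpha R}\,d\eta .
\]
The right side has a finite limit as $\xi\uparrow T$, since its integrand is
bounded and $T<\infty$. Because $W>0$, the increasing integral on the left is
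bounded and so converges. Thus $\dot R\in L^2(\xi_0,T)$, and $W$ has a finite
limit $W_T\ge0$. The monotone function $R$ also has a limit. This limit is $R_s$,
since otherwise the solution could be continued beyond $T$.

\emph{Step 3: zero flux.}
Suppose that $W_T>0$. Then \eqref{eq:signs} gives, near $T$,
\[
\dot R^2=\frac{RW}{\cS'(R)}\,\dot R
\asymp\frac{\dot R}{R_s-R}
=-\frac{d}{d\xi}\log|R-R_s| .
\]
The last expression has infinite integral because $R\to R_s$. This contradicts
Step~2, so $W_T=0$.
\end{proof}

%=====================================================================
\section{Global existence, uniqueness, and regularity}\label{sec:global}

We now join the two branches and check that no other admissible profile exists.
Afterward we quantify the behavior of the profile at the crossing and in the
tails.

\subsection{Gluing and uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
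\emph{Step 1: existence.}
Proposition~\ref{prop:arrival} applies to both branches of
Lemma~\ref{lem:branch}, with any sufficiently negative $\xi_0$. Translate each so
that $T=0$. Let $(R,W)$ be the branch from $R_-$ for $\xi<0$, the point $(R_s,0)$
at $\xi=0$, and the reflection of the branch from $R_+$ for $\xi>0$.

This pair is continuous on $\RR$, and $R\to R_\pm$ as $\xi\to\pm\infty$. For
$\xi\neq0$ it is $C^2$ and solves \eqref{eq:shock}. There $\dot R>0$, because $W$
and $\cS'(R)$ both have the sign of $-\xi$. By Proposition~\ref{prop:arrival},
$\dot R\in L^2_{\mathrm{loc}}(\RR)$, and so $\dot W\in L^1_{\mathrm{loc}}(\RR)$
by \eqref{eq:shock}. A continuous function that is $C^1$ off one point and has a
locally integrable derivative is locally absolutely continuous. The pointwise
derivatives of $R$ and $W$ are therefore their distributional derivatives, and
$R$ is admissible.

\emph{Step 2: uniqueness.}
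Now let $R$ be any admissible profile. The set $\{R=R_s\}$ is a nonempty
interval. On its interior, \eqref{eq:shock} would give $\cS(R_s)=0$, contrary to
\eqref{eq:signs}. So it is a single point, which we translate to $0$.

By \eqref{eq:shock}, $\dot W\in L^1_{\mathrm{loc}}(\RR)$, so $W$ has a continuous
representative. For $\xi\ne0$, it follows that $\dot R=RW/\cS'(R)$ is continuous,
and then so is $\dot W$. Thus $(R,W)$ solves \eqref{eq:planar} classically on
each half-line. The solution on $(-\infty,0)$ is nonconstant and maximal, since
$R\to R_s$ as $\xi\uparrow0$. By Lemma~\ref{lem:branch}, it is the branch from
$R_-$ with $T=0$. For the same reason, the reflection of the solution on
$(0,\infty)$ is the branch from $R_+$ with $T=0$. Hence $R$ is the profile of
Step~1.

\emph{Step 3: the remaining fields.}
The relations \eqref{eq:fluxes} hold if and only if the fields are given by
\eqref{eq:fields}. These fields lie in $W^{1,2}_{\mathrm{loc}}(\RR)$ and tend to
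the prescribed end states. For them, the weak form of \eqref{eq:closure} is the
weak form of \eqref{eq:shock}, which holds by Step~1.
\end{proof}

\begin{remark}[Higher regularity]
If $p$ is $C^n$ on a nonsonic density interval, with $n\ge2$, then the vector
field in \eqref{eq:planar} is $C^{n-1}$ there. Hence $R$ is $C^n$ on the
corresponding interval of $\xi$.
\end{remark}

\begin{remark}[Monotonicity is needed for uniqueness]
Solve \eqref{eq:planar} with $W(0)=0$ and $R(0)\in(R_-,R_+)\setminus\{R_s\}$.
Since $\dot W(0)>0$, Proposition~\ref{prop:arrival} and the reflection symmetry
show that this orbit runs from $(R_s,0)$ back to $(R_s,0)$ in finite time.
Inserting it at the crossing gives, as in Step~1, a nonmonotone weak solution
with the same end states. This is analogous to the composite waves of the
Camassa--Holm equation \cite{Lenells}.
\end{remark}

\subsection{Decay and sonic regularity}\label{sec:regularity}

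As in \cite{BTSS}, the strength of the singularity is measured by
\[
a_s:=\frac{2p''(R_s)}{|\cS''(R_s)|}\in[0,2),
\]
where the range follows from \eqref{eq:Spp}. To find the exact rate, we borrow
from \cite{BTSS} the linear equation for the squared slope. Integrated toward the
sonic point, it yields a sum of positive terms, so one estimate covers both
$a_s>0$ and $a_s=0$.

\begin{theorem}[Quantitative regularity]\label{thm:regularity}
Let $R$ be the profile of Theorem~\ref{thm:main} with $\xi_s=0$. In
\textup{(ii)--(iv)}, assume also that $p''$ is Lipschitz near $R_s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\lambda\in(0,1/\sqrt\alpha)$ there is a constant $C$ such that
$|R-R_\pm|+|\dot R|\le Ce^{-\lambda|\xi|}$ for $\pm\xi\ge1$.
\item For small $\xi\neq0$,
\[
\dot R^2\asymp
\begin{cases}
|R-R_s|^{-a_s}, & a_s>0,\\
\big|\log|R-R_s|\big|, & a_s=0.
\end{cases}
\]
In particular, $\dot R\to\infty$ as $\xi\to0$, and $R$ is not Lipschitz near $0$.
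\item For $1\le r<\infty$, we have $\dot R\in L^r(\RR)$ if and only if
$(r-1)a_s<2$.
\item Near $0$, $R$ is $C^{0,\beta}$ with $\beta=(1+a_s/2)^{-1}$ if $a_s>0$, and
with every $\beta\in(0,1)$ if $a_s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: tails.}
By \eqref{eq:rate}, $\frac{d}{d\xi}\log|R-R_\pm|\to\mp1/\sqrt\alpha$ as
$\xi\to\pm\infty$. Integration gives the bound on $|R-R_\pm|$. The same limit
shows that $|\dot R|\asymp|R-R_\pm|$ on the tails, which proves (i).

\emph{Step 2: the sonic rate.}
On either side of $0$, regard $A$, $B$, and $H:=\dot y^2>0$ as functions of
$y\in(0,y_0]$, with $y_0$ small. Since $R=R_se^{\pm y}$, the Lipschitz hypothesis
gives
\[
|\cS'(R)|=R_s|\cS''(R_s)|\,y\,\big(1+O(y)\big),
\qquad
R\,p''(R)=R_s\,p''(R_s)+O(y).
\]
Thus $A\asymp1/y$ and $2B=a_s/y+O(1)$, so that
$M(y):=\exp\big(-\int_y^{y_0}2B\,dt\big)\asymp y^{a_s}$. Since $dH/dy=2\ddot y$,
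equation \eqref{eq:concave} reads $d(MH)/dy=-2AM$. Therefore
\[
y^{a_s}H(y)\asymp M(y)H(y)
=H(y_0)+\int_y^{y_0}2AM\,dt
\asymp1+\int_y^{y_0}t^{a_s-1}\,dt .
\]
The last expression is comparable to $1$ if $a_s>0$, and to $|\log y|$ if
$a_s=0$. As $H\asymp\dot R^2$ and $y\asymp|R-R_s|$, this proves (ii).

\emph{Step 3: Sobolev and H\"older exponents.}
On each side of $0$ we have $\int\dot R^r\,d\xi=\int\dot R^{r-1}\,dR$. By (ii),
this integral converges at $R_s$ exactly when $(r-1)a_s<2$. Together with (i),
this proves (iii).

If $a_s>0$, then (ii) shows that $|R-R_s|^{1+a_s/2}$ has a bounded derivative for
small $\xi\ne0$, so it is Lipschitz near $0$. Its $\beta$th power $|R-R_s|$ is
then $C^{0,\beta}$. Hence $R$ is $C^{0,\beta}$ up to $0$ from each side, and so
across $0$. If $a_s=0$, then
$|R(\xi)-R(\eta)|\le\|\dot R\|_{L^r}|\xi-\eta|^{1-1/r}$ for every finite $r$.
This proves (iv).
\end{proof}

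\begin{corollary}[Regularity of the full solution]\label{cor:fields}
Assume that $p''$ is Lipschitz near $R_s$ and that $\xi_s=0$. Let $f$ be any of
$R,U,e,\cE,S$, and let $f_{\mathrm{int}}\in C^1(\RR)$ equal $f(\pm\infty)$ for
$\pm\xi\ge1$. Then $f$ is bounded, is $C^2$ away from $0$, and has the H\"older
regularity in Theorem~\ref{thm:regularity}\textup{(iv)}. Moreover,
\[
\dot f\in L^r(\RR),
\qquad
f-f_{\mathrm{int}}\in L^\mu(\RR)\cap W^{1,r}(\RR)
\]
for all $\mu\in[1,\infty]$ and all $r\in[1,\infty)$ with $(r-1)a_s<2$.
\end{corollary}

\begin{proof}
By \eqref{eq:fields}, $f=F(R)$ with $F\in C^2(J)$, and $F$ is Lipschitz on
$[R_-,R_+]$. This gives the first assertions and the bound
$|\dot f|\le C|\dot R|$. The difference $f-f_{\mathrm{int}}$ is continuous and
decays exponentially, while $\dot f_{\mathrm{int}}$ is continuous with compact
support. Now apply Theorem~\ref{thm:regularity}(iii).
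\end{proof}

%=====================================================================
\section{The \texorpdfstring{small-$\alpha$}{small-alpha} limit}\label{sec:alpha}

For completeness, we recall the scaling argument of \cite[Section~5]{BTSS}. Let
$f_\alpha$ be any of the five fields at parameter $\alpha$, normalized by
$\xi_s=0$. Let $f_0$ be the corresponding field of the Euler shock, equal to
$f_1(\pm\infty)$ for $\pm\xi>0$.

\begin{corollary}[Shock width and Euler limit]
Under Assumption~\ref{ass:main}, $f_\alpha(\xi)=f_1(\xi/\sqrt\alpha)$. As
$\alpha\to0^+$, $f_\alpha\to f_0$ uniformly outside any neighborhood of $0$, and
\[
\|f_\alpha-f_0\|_{L^\mu(\RR)}
=\alpha^{1/(2\mu)}\|f_1-f_0\|_{L^\mu(\RR)}<\infty
\qquad(1\le\mu<\infty).
\]
\end{corollary}

\begin{proof}
The function $R_1(\xi/\sqrt\alpha)$ is admissible for the parameter $\alpha$, so
it equals $R_\alpha$ by uniqueness. The rest follows from \eqref{eq:fields},
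Theorem~\ref{thm:regularity}(i), and a change of variables.
\end{proof}

%=====================================================================
\section{Conclusion}

The existence and uniqueness of monotone IGR shock profiles follow from two sign
conditions. Convexity of the reduced pressure makes $|\log(R/R_s)|$ concave, which
identifies each half of the profile with a separatrix and brings it to the sonic
density in finite time. Positivity of the source $2\alpha u_x^2$ in the elliptic
equation then makes the slope square integrable and forces the flux to vanish on
arrival. The exact form of the singularity matters only for the H\"older and
Sobolev exponents. The dynamical stability of these profiles, a question raised
in \cite{BTSS}, is not addressed here.

%=====================================================================
\appendix
\section{An alternative proof of the branch lemma}\label{app:direct}

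This appendix is not needed above. It proves Lemma~\ref{lem:branch} without the
stable manifold theorem, using a local version of the quadrature in
\cite[Section~3.3]{BTSS}.

For $R\in[R_-,R_+]$ near $R_*$, put $z=|\log(R/R_*)|$, so that $y+z$ is constant.
By the computation in Lemma~\ref{lem:concave}, system \eqref{eq:planar} is
equivalent there to $\ddot z=A+B\dot z^2$ with $W=|\cS'(R)|\,\dot z$. The
coefficients are continuous functions of $z\ge0$, and $A\sim z/\alpha$ as
$z\to0$. Set
\[
N(z):=\exp\Big(-\int_0^z2B\,dt\Big),
\qquad
V(z):=\Big(\frac{1}{N(z)}\int_0^z2AN\,dt\Big)^{1/2}\sim\frac{z}{\sqrt\alpha}.
\]
Differentiation shows that $N(z)\big(\dot z^2-V(z)^2\big)$ is constant along
solutions. If $z\to0$ as $\xi\to-\infty$, then convexity of $z$ gives
$\dot z\ge0$ and $\dot z\to0$. The constant is then zero, and $\dot z=V(z)$.

The integral of $1/V$ diverges at $0$. By separation of variables, this scalar
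equation has exactly one solution other than $z\equiv0$, up to translation. That
solution is positive and tends to $0$ as $\xi\to-\infty$. It also satisfies
$\ddot z=\frac12\,d(V^2)/dz=A+B\dot z^2$, so it extends to a unique maximal
solution of \eqref{eq:planar}. Finally, $W=|\cS'|\,V>0$ near $-\infty$, and
$\dot R/(R-R_*)\sim\dot z/z\to1/\sqrt\alpha$. \qed

\end{document}
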